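\documentclass[1p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\idx}{idx}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Ker}{Ker}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\begin{frontmatter}
\title{Formal solutions, the Euler transform and root systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hiroe proved that the Euler transform acts on the spectral types of
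differential operators on $\mathbb{P}^1$ with unramified singularities
through the Weyl group of a Kac-Moody root lattice. We give a short
and elementary proof. The formal solutions of the transformed operator
are obtained by differentiating those of the original operator $t$
times and interpolating in $t$. No local Fourier transform or ramified
extension is needed. The resulting change of the spectral type is a
reflection for the index of rigidity, and the root lattice is read off
from a Gram matrix.
\end{abstract}
\end{frontmatter}

\section*{Introduction}

Put $\partial=d/dx$ and $\vartheta=x\partial$. For an integer $t\ge0$
we have $\partial^t\vartheta=(\vartheta+t)\partial^t$. Hence
\[
 T(\vartheta,\partial)u=0
 \quad\Longrightarrow\quad
 T(\vartheta+t,\partial)\,\partial^tu=0
\]
for every polynomial expression $T$. The operator on the right still
makes sense when $t$ is replaced by an arbitrary scalar $\mu$. Up to
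powers of $\partial$ on the left, this substitution is the Euler
transform, in the algebraic form that T.~Oshima \cite{O1} gave to the
middle convolution of N.~Katz \cite{K}.

For Fuchsian systems, W.~Crawley-Boevey \cite{C} related the middle
convolution to the Weyl group of a star-shaped quiver, and P.~Boalch
\cite{Bo} extended this picture to connections with one irregular
singular point. K.~Hiroe \cite{H1} treated operators with any number
of unramified irregular singular points. His main result has two
parts. The first computes the change of the spectral type under the
Euler transform \cite[Theorem 2.18, Proposition 3.2]{H1}. The second
identifies the lattice of spectral types, together with these changes,
with a quotient of a Kac-Moody root lattice with its Weyl group
\cite[Theorem 3.6]{H1}.

We reprove both parts under the same hypotheses, as Theorems
\ref{euler} and \ref{weyl}. Most of the work in \cite{H1} lies in the
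first part. There the local data are followed through two
Fourier-Laplace transforms, by means of the results of J.~Fang
\cite{F}, C.~Sabbah \cite{S} and R.~Garc\'{\i}a L\'opez \cite{G}. The
intermediate operator is ramified in general, and its exponents need a
separate calculation.

Our proof does not use the local data of that operator. If $u$ is a
formal solution, the coefficients of $\partial^tu$, divided by the
first one, are rational functions of $t$. Putting $t=\mu$ in them
gives a formal solution of the new equation. This produces all the new
solutions except for some power series at the finite singular points,
and these are found by counting. For the second part, one formula
shows that the changes are reflections, and one basis of the lattice
settles both surjectivity and injectivity of the quotient map. The
proofs use only power series and division of differential operators.

Several ingredients come from earlier work. The substitution
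$\vartheta\mapsto\vartheta+\mu$ is Oshima's method in the Fuchsian
case \cite{O1}. Defining powers of an operator by interpolation is due
to D.~Arinkin \cite[Section 7]{A1}; see also \cite{GS}. Arinkin
computes the local middle convolution of $\mathcal{D}$-modules in this
way, and passes to the global transform by functors on holonomic
modules over the formal disc. Oshima \cite{O2} studies the asymptotic
behaviour of Riemann-Liouville integrals at irregular points. Viewing
the quotient map as an isometry is an idea of Hiroe's later work
\cite{H2,H3}, where the form comes from a quiver. What we add is the
direct passage from formal solutions to the whole spectrum of the
transformed operator, including its rank and its holomorphic
solutions.

The last subsection is not needed for the main result. It derives, by
the same means, the application in \cite{H1} to irreducible operators
with generic exponents, which is related to the algorithms of Arinkin
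\cite{A2} and D.~Yamakawa \cite{Y}.

\section{Local structure and formal solutions}

\subsection{Notation}

Let $K$ be an algebraically closed field of characteristic zero, and
put $W[x]=K[x][\partial]$ and $W(x)=K(x)[\partial]$. The \emph{rank}
of an operator is its degree in $\partial$. For $0\ne P\in W(x)$, let
$\Prim P$ be the element of $K(x)P$ whose coefficients are coprime
polynomials, the leading one being monic.

At a point $a\in K\cup\{\infty\}$ we use the coordinate $z=x-a$, or
$z=1/x$ if $a=\infty$. For $w\in z^{-1}K[z^{-1}]$, let $\delta(w)$ be
its degree in $z^{-1}$, with $\delta(0)=0$, and put
\[
 \kappa_a(w)=\begin{cases}-1-\delta(w)&(a\ne\infty),\\
 \phantom{-}1-\delta(w)&(a=\infty).\end{cases}
\]
Operators with coefficients in $K((z))$ act on the spaces
$e^wz^sK((z))$, $s\in K$. An element $u=e^wz^s(c+O(z))$ with $c\neq0$
has \emph{leading term} $e^wz^s$ and \emph{exponent} $s$. It is a
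\emph{formal solution} of $P$ if $Pu=0$. Unless $(w,s)=(0,0)$, the
leading term of $\partial u$ is $e^wz^{s+\kappa_a(w)}$. In particular,
\begin{equation}\label{inj}
 \partial\text{ is injective on }e^wz^sK((z))
 \text{ if }w\ne0\text{ or }s\notin\Z .
\end{equation}

For $P\ne0$ there are an integer $v_a(P)$ and a nonzero polynomial
$\chi_P$, of degree at most $\rank P$, such that
\[
 Pz^s=z^{s+v_a(P)}\bigl(\chi_P(s)+O(z)\bigr)\qquad(s\in K).
\]
Both $v_a(P)$ and $\deg\chi_P$ are additive under products. Solving
for one coefficient at a time, we see that if $\chi_P$ has no integer
root $\ge t$, where $t\in\Z$, then
\begin{equation}\label{bij}
 P\colon z^tK[[z]]\longrightarrow z^{t+v_a(P)}K[[z]]
 \quad\text{is bijective.}
\end{equation}

\subsection{Counting and division}

The first lemma is the part of the classical theory of Newton polygons
that we need.

\begin{lem}\label{count}
Let $P$ have rank $n$ and leading coefficient $g$. Suppose that it has
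formal solutions $u_1,\dots,u_r$ at $a$ with distinct leading terms
$e^{w_\nu}z^{s_\nu}$. Then $r\le n$. The $s_\nu$ with $w_\nu=0$ are
roots of $\chi_P$, and $\chi_P$ has at most $n-r$ other roots. If
$r=n$, then
\[
 v_a(P)=\ord_ag+\sum_{\nu=1}^n\kappa_a(w_\nu).
\]
\end{lem}

\begin{proof}
Put $D_1=\partial-u_1'/u_1$. Division gives $P=P_1D_1$. We have
$v_a(D_1)=\kappa_a(w_1)$, and $\deg\chi_{D_1}$ is $1$ if $w_1=0$ and
$0$ otherwise. For $\nu\ge2$, the elements
$D_1u_\nu=u_1\,\partial(u_\nu/u_1)$ are solutions of $P_1$. Their
leading terms $e^{w_\nu}z^{s_\nu+\kappa_a(w_\nu-w_1)}$ are again
distinct. Repeating the step, we get $P=P_rD_r\cdots D_1$, where $P_r$
has rank $n-r$ and leading coefficient $g$. By additivity,
\[
 v_a(P)=v_a(P_r)+\sum_\nu\kappa_a(w_\nu),\qquad
 \deg\chi_P\le n-r+\#\{\nu\mid w_\nu=0\}.
\]
If $w_\nu=0$, the lowest term of $Pu_\nu=0$ gives $\chi_P(s_\nu)=0$.
\end{proof}

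\begin{lem}\label{div}
\begin{enumerate}
\item Let $a\in K$. If $S\in W(x)$ maps $K[[z]]$ into itself, then its
coefficients have no pole at $a$.
\item Let $a=\infty$ and $m\ge0$. If $S\in W[x]$ maps $K((z))$ into
\[
 \partial^mK((z))=K[x]+z^{m+1}K[[z]],
\]
then $S\in\partial^mW[x]$.
\end{enumerate}
\end{lem}

\begin{proof}
For 1, apply $S$ successively to $1,z,z^2,\dots$. For 2, let $m\ge1$
and write $S=\partial S_1+b$ with $S_1\in W[x]$ and $b\in K[x]$. Then
$bK((z))\subset\partial K((z))$. As $1/x$ is not a derivative, $b=0$.
Hence $S_1$ maps $K((z))$ into
$\partial^{m-1}K((z))+K=\partial^{m-1}K((z))$, and we conclude by
induction on $m$.
\end{proof}

\subsection{Spectra}

Fix distinct points $a_0=\infty,a_1,\dots,a_p$. At each $a_i$ fix
distinct elements $w_{i1},\dots,w_{ir_i}$ of $z^{-1}K[z^{-1}]$, and
integers $k_{i1},\dots,k_{ir_i}\ge1$. Let $I$ be the set of triples
$(i,j,k)$ with $0\le i\le p$, $1\le j\le r_i$ and $1\le k\le k_{ij}$.
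For $\ba\in\Z^I$ write $a_{ij}=\sum_ka_{ijk}$.

\begin{df}[spectrum]\label{spec}
Let $\bfm\in\Z_{\ge0}^I$ and $\lambda\in K^I$, with
$\lambda_{ijk}-\lambda_{ijk'}\notin\Z$ for $k\ne k'$. An operator
$P\in W(x)$ of rank $n$ has \emph{spectrum} $(\bfm,\lambda)$ if all
its singular points are among the $a_i$ and, for every $i$, we have
$\sum_jm_{ij}=n$ and $P$ has formal solutions at $a_i$ with leading
terms
\[
 e^{w_{ij}}z^{\lambda_{ijk}+l}\qquad
 (1\le j\le r_i,\ 1\le k\le k_{ij},\ 0\le l<m_{ijk}).
\]
We call $\bfm$ the \emph{spectral type}.
\end{df}

\begin{rem}
This restates \cite[Assumption 1.11]{H1}. There $P$ is required to
have local right factors $e^{w_{ij}}P_{ij}e^{-w_{ij}}$ of total rank
$n$, where each $P_{ij}$ is regular singular, has a diagonalizable
characteristic matrix, and has the characteristic exponents
$\lambda_{ijk}+l$. Diagonalizability says that $P_{ij}$ has
$\rank P_{ij}$ independent solutions in the spaces $z^sK((z))$. By
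elimination they can be given distinct exponents, which are then all
the characteristic exponents. Conversely, the solutions in Definition
\ref{spec} with a given $w_{ij}$ yield such a factor, as in the proof
of Lemma \ref{count}.
\end{rem}

Spectral types lie in the lattice
\[
 L=\Bigl\{\ba\in\Z^I\Bigm|\textstyle\sum_ja_{0j}=\dots=\sum_ja_{pj}\Bigr\}.
\]
The common sum is denoted by $\rank\ba$. Let $e_{ijk}$ be the standard
basis of $\Z^I$, and put $\cJ=\prod_{i=0}^p\{1,\dots,r_i\}$. For
$\bj=(j_0,\dots,j_p)\in\cJ$ and $\ba\in L$ define
\begin{equation}\label{d}
\begin{aligned}
 \epsilon_\bj&=\sum_{i=0}^pe_{ij_i1}\in L,\\
 d(\ba;\bj)&=(p-1)\rank\ba
 +\sum_{i,j}\delta(w_{ij}-w_{ij_i})a_{ij}-\sum_{i=0}^pa_{ij_i1}.
\end{aligned}
\end{equation}

We call a spectrum \emph{normalized} if $w_{i1}=0$ for all $i$ and
$\lambda_{i11}=0$ for $i\ge1$. In that case we abbreviate
$m_i=m_{i11}$ and $d=d(\bfm;\mathbf1)$, where $\mathbf1=(1,\dots,1)$.

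\begin{lem}\label{prim}
Let $P=\Prim P$ have a normalized spectrum. Then its leading
coefficient has no zeros outside $a_1,\dots,a_p$, and
\[
 v_{a_i}(P)=-m_i\quad(i\ge1),\qquad v_\infty(P)=-(m_0+d).
\]
\end{lem}

\begin{proof}
Divide $P$ by its leading coefficient. Then multiply it by integer
powers of the $x-a_i$ to get an operator $\tilde P$ with
$v_{a_i}(\tilde P)=-m_i$ for $i\ge1$. At $a_i$, the space $K[[z]]$ is
spanned by $z^{m_i}K[[z]]$ and the solutions with leading terms
$1,\dots,z^{m_i-1}$. So $\tilde P$ preserves $K[[z]]$, and
$\tilde P\in W[x]$ by Lemma \ref{div}. By Lemma \ref{count},
$\chi_{\tilde P}(m_i)\ne0$, so $\tilde Pz^{m_i}$ does not vanish at
$a_i$. Thus the coefficients are coprime and $\tilde P=P$.

Now add the formulas of Lemma \ref{count} over $a_0,\dots,a_p$. The
orders of the leading coefficient add up to zero, so
\[
 v_\infty(P)-\sum_{i\ge1}m_i=(1-p)\rank P-\sum_{i,j}\delta(w_{ij})m_{ij}.
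\]
This is the last assertion.
\end{proof}

\section{The Euler transform and local data}

\subsection{Interpolation of derivatives}

Let $A=\{T\in W[x]\mid v_\infty(T)\ge0\}$, with $v_\infty(0)=\infty$.
For any $a\in K$, this algebra is spanned by the operators
\[
 (x-a)^\alpha\partial^\beta
 =\vartheta_a(\vartheta_a-1)\cdots(\vartheta_a-\alpha+1)\,
 \partial^{\beta-\alpha}\qquad(\alpha\le\beta),
\]
where $\vartheta_a=\vartheta-a\partial$. So every nonzero $T\in A$ is
uniquely a sum $\sum_{t=0}^hq_t(\vartheta_a)\partial^t$ with
polynomials $q_t$ and $q_h\ne0$, and then $v_a(T)=-h$.

For $\mu\in K$, the substitution $\partial\mapsto\partial$,
$\vartheta\mapsto\vartheta+\mu$ respects the relation
$\partial\vartheta=(\vartheta+1)\partial$ and defines an automorphism
$\tau_\mu$ of $A$. It sends $\vartheta_a$ to $\vartheta_a+\mu$.
Therefore it preserves the rank, the leading coefficient, and $v_a$
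for every $a\in K$.

\begin{lem}\label{interp}
Let $T\in A$ have a formal solution $u$ at $a$ with leading term
$e^wz^s$. If $w=0$, assume that $s,s-\mu\notin\Z$ when $a\ne\infty$,
and that $s\notin\Z_{\le0}$ when $a=\infty$. Then $\tau_\mu T$ has a
formal solution at $a$ with leading term $e^wz^{s+\kappa_a(w)\mu}$.
\end{lem}

\begin{proof}
Write $\kappa=\kappa_a(w)$ and $u=e^wz^s\sum_{k\ge0}u_kz^k$ with
$u_0=1$. We claim that for $t\in\Z_{\ge0}$ the derivative
$\partial^tu$ is a nonzero constant multiple of
\[
 U_t=e^wz^{s+\kappa t}\sum_{k\ge0}b_k(t)z^k,
\]
where $b_0=1$ and the $b_k$ are rational functions with no pole at
$\mu$. If $w=0$, termwise differentiation gives
\[
 b_k(t)=u_k\prod_{l=1}^k\frac{s+l}{s+l-t}\quad(a\ne\infty),\qquad
 b_k(t)=u_k\prod_{l=0}^{k-1}\frac{s+l+t}{s+l}\quad(a=\infty).
\]
If $w\ne0$, then
$\partial(e^wz^r)=c\,e^wz^{r+\kappa}\bigl(1+\sum_{h\ge1}g_h(r)z^h\bigr)$
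with polynomials $g_h$ and a constant $c\ne0$ independent of $r$.
Taking $U_t=c^{-t}\partial^tu$, we get
\[
 b_k(t+1)-b_k(t)=\sum_{h=1}^kg_h(s+\kappa t+k-h)\,b_{k-h}(t).
\]
By induction on $k$, each $b_k$ is a polynomial in $t$. This proves
the claim.

Each coefficient of the Laurent series
$e^{-w}z^{-s-\kappa t}(\tau_tT)U_t$ is a finite linear combination of
the $b_k(t)$ over $K[t]$. It vanishes for all $t\in\Z_{\ge0}$, because
$(\tau_tT)\partial^t=\partial^tT$. Hence it vanishes at $t=\mu$, and
$U_\mu$ is the required solution.
\end{proof}

\subsection{The spectrum of the Euler transform}

We recall the definitions of \cite{O1,H1}. Let $\cL$ be the
automorphism $x\mapsto-\partial$, $\partial\mapsto x$ of $W[x]$, and
let $\Add^\mu$ be the automorphism $x\mapsto x$,
$\partial\mapsto\partial-\mu/x$ of $W(x)$. The \emph{Euler transform}
is
\[
 E(\mu)=\cL\circ\Prim\circ\Add^\mu\circ\cL^{-1}\circ\Prim .
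\]
For $P$ with spectrum $(\bfm,\lambda)$ and $\bj\in\cJ$, put
\[
 \lambda_\bj=\sum_{i=0}^p\lambda_{ij_i1},\qquad
 f=\prod_{i=0}^pe^{w_{ij_i}}\prod_{i=1}^p(x-a_i)^{\lambda_{ij_i1}}.
\]
Conjugation by the symbol $f$ is an automorphism of $W(x)$, since
$f'/f\in K(x)$. The \emph{twisted Euler transform} of $P$ is
\[
 E(\bj)P=f\cdot E(1-\lambda_\bj)(f^{-1}Pf)\cdot f^{-1}.
\]

\begin{thm}[{\cite[Theorem 2.18, Proposition 3.2]{H1}}]\label{euler}
Let $P$ have rank $n\ge1$ and spectrum $(\bfm,\lambda)$. Let
$\bj\in\cJ$, and assume that
\begin{equation}\label{G}
\begin{aligned}
 \lambda_{0jk}-\lambda_{0j_01}+\lambda_\bj&\notin\Z
 &&\text{whenever }\delta(w_{0j}-w_{0j_0})\le1,\\
 \lambda_{ij_ik}-\lambda_{ij_i1}+\lambda_\bj&\notin\Z
 &&\text{whenever }i\ge1,\ k\ge2.
\end{aligned}
\end{equation}
Put $\mu=1-\lambda_\bj$ and $d=d(\bfm;\bj)$. Then $E(\bj)P$ has rank
$n+d$ and spectrum $(\bfm',\lambda')$, where
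\begin{equation}\label{change}
 \bfm'=\bfm+d\,\epsilon_\bj,\qquad
 \lambda'_{ijk}=\lambda_{ijk}
 +\mu\bigl(\kappa_{a_i}(w_{ij}-w_{ij_i})+(\epsilon_\bj)_{ijk}\bigr).
\end{equation}
In particular, $\bfm'$ has no negative entry.
\end{thm}

\begin{proof}
Passing to $f^{-1}Pf$ divides the formal solutions by $f$. It
subtracts $w_{ij_i}$ from every $w_{ij}$, subtracts $\lambda_{ij_i1}$
from the exponents at $a_i$ for $i\ge1$, and adds
$\sum_{i\ge1}\lambda_{ij_i1}$ to the exponents at $\infty$. This
affects neither \eqref{G} nor the increments in \eqref{change}. After
renumbering we may thus assume that $\bj=\mathbf1$, that the spectrum
is normalized, and that $P=\Prim P$. Then $\lambda_{011}=1-\mu$, and
\eqref{G} reads
\[
 \lambda_{0jk}\notin\Z\quad(\delta(w_{0j})\le1),\qquad
 \lambda_{i1k}-\mu\notin\Z\quad(i\ge1,\ k\ge2).
\]
It follows that $\lambda'_{ijk}-\lambda'_{ijk'}\notin\Z$ for
$k\ne k'$, and that $\lambda'_{01k}\notin\Z$ for all $k$.

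\smallskip
\emph{Step 1: the point at infinity.}
Put $N=-v_\infty(P)$, which equals $m_0+d$ by Lemma \ref{prim}. By
Lemma \ref{count}, $\chi_P$ has no integer root at $\infty$. So by
\eqref{bij}, $P$ is bijective on $K((z))$ and lowers every order by
exactly $N$. Since $P1$ is a polynomial, $N\ge0$. Thus
\[
 T=\partial^NP
\]
belongs to $A$ and has $v_\infty(T)=0$. Besides the formal solutions
of $P$, it has the solutions $P^{-1}x^{N-l}$ with leading terms $z^l$,
$1\le l\le N$.

Apply Lemma \ref{interp} to these $n+N$ solutions. We obtain solutions
of $\tau_\mu T$ with the leading terms
\begin{enumerate}
\item[(a)] $z,z^2,\dots,z^{m_0}$, from $z^{\lambda_{011}+l}$,
$0\le l<m_0$;
\item[(b)] $z^{1+\mu},\dots,z^{N+\mu}$, from $z,\dots,z^N$;
\item[(c)] $e^{w_{0j}}z^{\lambda'_{0jk}+l}$, $0\le l<m_{0jk}$, for
$(j,k)\ne(1,1)$.
\end{enumerate}
The space $K((z))$ is spanned by the solutions (a) and the subspace
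$K[x]+z^{m_0+1}K[[z]]$, which is stable under $A$. So $\tau_\mu T$
maps $K((z))$ into this subspace, and Lemma \ref{div} gives
\begin{equation}\label{key}
 \tau_\mu(\partial^NP)=\partial^{m_0}Q,\qquad Q\in W[x].
\end{equation}
The operator $Q$ has rank $n+N-m_0=n+d$. It has the same leading
coefficient as $P$, so its singular points are among the $a_i$. By
\eqref{inj}, the solutions (b) and (c) are solutions of $Q$. Since
$\lambda'_{011}=1+\mu$ and $m'_{011}=N$, they are the ones required at
$\infty$.

\smallskip
\emph{Step 2: the finite points.}
Fix $i\ge1$. Apply Lemma \ref{interp} to $T$ and the $n-m_i$ solutions
of $P$ at $a_i$ with $(j,k)\ne(1,1)$. By \eqref{key} and \eqref{inj},
we obtain solutions of $Q$ with leading terms
$e^{w_{ij}}z^{\lambda'_{ijk}+l}$, $0\le l<m_{ijk}$. Those with
$w_{ij}=0$ have non-integer exponents. Lemma \ref{count} shows that
\[
 m':=m_i+d=\rank Q-(n-m_i)\ge0,
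\]
and that $\chi_Q$ has at most $m'$ integer roots.

By \eqref{key} and Lemma \ref{prim},
$v_{a_i}(Q)=v_{a_i}(P)-N+m_0=-m'$. As $Qz^l$ has no pole for $l\ge0$,
the integers $0,\dots,m'-1$ are roots of $\chi_Q$, and so they are its
only integer roots. By \eqref{bij}, $Q$ maps $z^{m'}K[[z]]$ onto
$K[[z]]$. Hence each $z^l$ with $0\le l<m'$ can be corrected to a
solution $z^l+O(z^{m'})$ of $Q$. Since $\lambda'_{i11}=0$, these are
the remaining solutions required at $a_i$.

\smallskip
\emph{Step 3: $Q$ is the Euler transform.}
We have $\Add^\mu\circ\cL^{-1}=\cL^{-1}\circ\tau_\mu$ on $A$, as one
checks on $\partial$ and $\vartheta$. So \eqref{key} becomes
\[
 (-x)^N\Add^\mu(\cL^{-1}P)=(-x)^{m_0}\cL^{-1}Q .
\]
Therefore $E(\mu)P$ is a constant multiple of $Q$, provided that the
coefficients of $\cL^{-1}Q$ are coprime. This means that $Q$ has no
left factor $\partial-c$ in $W[x]$, $c\in K$.

The solutions (b) and (c) with $w=cx$ have non-integer exponents. For
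$c=0$ this was noted above. For $c\ne0$ it follows from \eqref{G} and
$\kappa_\infty(cx)=0$. By Lemma \ref{count} and \eqref{bij}, applied
to $e^{-cx}Qe^{cx}$,
\begin{equation}\label{Qbij}
 Q\text{ is bijective on }e^{cx}K((1/x)).
\end{equation}
But $e^{cx}/x$ is not in the image of $\partial-c$ on this space. So
$\partial-c$ is not a left factor of $Q$.
\end{proof}

\section{The Euler transform and the Weyl group}

\subsection{Transformations of the lattice of spectral types}

By Theorem \ref{euler}, $E(\bj)$ acts on spectral types by the linear
map
\[
 \sigma(\bj)\colon L\longrightarrow L,\qquad
 \ba\longmapsto\ba+d(\ba;\bj)\,\epsilon_\bj .
\]
Renumbering the exponents gives the maps $\sigma(i,j,k)$,
$1\le k<k_{ij}$, which exchange $a_{ijk}$ and $a_{i,j,k+1}$. Put
$\epsilon_{ijk}=e_{i,j,k+1}-e_{ijk}$, and define a symmetric form on
$L$ by
\[
 (\ba,\bb)=\sum_{i,j,k}a_{ijk}b_{ijk}
 -\sum_{i,j,j'}\delta(w_{ij}-w_{ij'})a_{ij}b_{ij'}
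 -(p-1)\rank\ba\,\rank\bb .
\]
The number $\idx\ba=(\ba,\ba)$ is the index of rigidity of
\cite[Lemma 3.8]{H1}. Comparison with \eqref{d} gives
\begin{equation}\label{pair}
 (\ba,\epsilon_\bj)=-d(\ba;\bj),\qquad
 (\ba,\epsilon_{ijk})=a_{i,j,k+1}-a_{ijk}.
\end{equation}
Thus $\sigma(\bj)$ and $\sigma(i,j,k)$ are the maps
$\ba\mapsto\ba-(\ba,\epsilon)\epsilon$ for $\epsilon=\epsilon_\bj$ and
$\epsilon=\epsilon_{ijk}$. In both cases $(\epsilon,\epsilon)=2$, so
they are reflections. Let $\tilde W$ be the group they generate.

\subsection{The root lattice}

Let $\mathsf{Q}$ be the free $\Z$-module on the set $\mathcal C$ of
symbols $c_\bj$ $(\bj\in\cJ)$ and $c(i,j,k)$ $(1\le k<k_{ij})$. It
carries the symmetric form with $\langle c,c\rangle=2$ for
$c\in\mathcal C$,
\begin{gather*}
 \langle c_\bj,c_{\bj'}\rangle
 =2-\sum_{i\colon j_i\ne j'_i}\bigl(\delta(w_{ij_i}-w_{ij'_i})+1\bigr),\\
 \langle c_\bj,c(i,j_i,1)\rangle=\langle c(i,j,k),c(i,j,k+1)\rangle=-1,
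\end{gather*}
and all other pairings of basis elements zero. Distinct $w_{ij}$ at
the same point have $\delta(w_{ij}-w_{ij'})\ge1$, so the Gram matrix
is a symmetric generalized Cartan matrix. Thus $\mathsf Q$ is a
Kac-Moody root lattice. Its Weyl group is generated by the simple
reflections $\sigma_c(\alpha)=\alpha-\langle c,\alpha\rangle c$. (The
extra factor $2$ in the corresponding formula of \cite{H1} is a
misprint.)

\begin{thm}[{\cite[Theorem 3.6]{H1}}]\label{weyl}
Define $\Phi\colon\mathsf Q\to L$ by $\Phi(c_\bj)=\epsilon_\bj$ and
$\Phi(c(i,j,k))=\epsilon_{ijk}$.
\begin{enumerate}
\item $\Phi$ is onto.
\item $\Phi$ is one-to-one exactly when $r_i>1$ for at most one index
$i$.
\item $\Phi\circ\sigma_{c_\bj}=\sigma(\bj)\circ\Phi$ and
$\Phi\circ\sigma_{c(i,j,k)}=\sigma(i,j,k)\circ\Phi$.
\item $\Ker\Phi$ is orthogonal to all of $\mathsf Q$.
\end{enumerate}
\end{thm}

\begin{proof}
The $\epsilon_{ijk}$ form a basis of the sublattice $L_0\subset L$ on
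which all the $a_{ij}$ vanish. The quotient $L/L_0$ has the free
coordinates $\rank\ba$ and $a_{ij}$, $j\ge2$. Let $\cJ_1$ be the set
of $\bj$ with at most one entry different from $1$. In these
coordinates, the $\epsilon_\bj$ with $\bj\in\cJ_1$ are $(1;0)$ and the
vectors $(1;e)$, where $e$ runs through the unit vectors. They form a
basis of $L/L_0$. So $\Phi$ maps a subset of $\mathcal C$ bijectively
onto a basis of $L$, and this subset is all of $\mathcal C$ exactly
when $\cJ_1=\cJ$. This proves 1 and 2.

By \eqref{pair},
\[
 (\epsilon_\bj,\epsilon_{\bj'})
 =\#\{i\mid j_i=j_i'\}-\sum_i\delta(w_{ij_i}-w_{ij_i'})-(p-1)
 =\langle c_\bj,c_{\bj'}\rangle .
\]
The second formula in \eqref{pair} gives the pairings with the
$\epsilon_{ijk}$, which also agree with those in $\mathsf Q$. Hence
$(\Phi\alpha,\Phi\beta)=\langle\alpha,\beta\rangle$ for all
$\alpha,\beta\in\mathsf Q$. This gives 4. It also shows that $\Phi$
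intertwines the reflections in $c$ and in $\Phi(c)$, which is 3.
\end{proof}

\subsection{Examples}

\noindent(1) The Hermite operator $P=\partial^2-\vartheta-\lambda$,
$\lambda\notin\Z$, has solutions at $\infty$ with leading terms
$z^\lambda$ and $e^{x^2/2}z^{1-\lambda}$. Here $N=0$, and \eqref{key}
reads $\tau_{1-\lambda}P=\partial(\partial-x)$. The spectral type
changes from $(1,1)$ to $(0,1)$, by a simple reflection of $A_2$.

\smallskip
\noindent(2) For the doubly confluent Heun operator we have $p=1$,
$r_0=r_1=2$, all $k_{ij}=1$, and $\delta(w_{i1}-w_{i2})=1$. The only
nonzero pairings of distinct simple roots are
$\langle c_{11},c_{22}\rangle=\langle c_{12},c_{21}\rangle=-2$. The
type is $A_1^{(1)}\oplus A_1^{(1)}$, and $\Ker\Phi$ is generated by
$c_{11}+c_{22}-c_{12}-c_{21}$.

\subsection{Irreducible operators and $\Phi$-roots}

An operator $P$ is \emph{irreducible} if $W(x)P$ is a maximal left
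ideal. Put $L^+=L\cap\Z_{\ge0}^I$. The first half of the next proof is
a case of a result of H.~Tsai \cite{T}, and Lemma \ref{pos} has a
Fuchsian counterpart in \cite{O1}.

\begin{prop}\label{irr}
In Theorem \ref{euler}, if $P$ is irreducible, then so is $E(\bj)P$.
\end{prop}

\begin{proof}
We use the normalization and notation of that proof, and write
$W=W[x]$. Let $J$ be a proper left ideal of $W$. If $J$ contains a
nonzero polynomial, factoring it shows that $W/J$ has a quotient
isomorphic to one of the simple modules
$W/W(x-a)\cong K((z))/K[[z]]$, $a\in K$. Similarly, if $J$ contains a
power of $\partial$, then $W/J$ has the quotient
$W/W\partial\cong K[x]$.

We first show that $WP$ is maximal. At every $a\in K$, the integer
roots of $\chi_P$ are $0,\dots,m-1$, where $m=-v_a(P)\ge0$. So $P$ is
surjective on $K[[z]]$ and injective on $K((z))/K[[z]]$. By
surjectivity and Lemma \ref{div}, $W(x)P\cap W=WP$. As $P$ is
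irreducible, a left ideal $J\supsetneq WP$ therefore contains a
nonzero polynomial. If $J\ne W$, then $P$ kills a nonzero element of
some $K((z))/K[[z]]$, a contradiction.

The automorphism $\tau_\mu$ extends to the localization
$R=W[\partial^{-1}]=\bigoplus_{t\in\Z}K[\vartheta]\partial^t$. The
left ideal $RP$ is maximal or equal to $R$, and so is
$RQ=\tau_\mu(RP)$. Let $J\supsetneq WQ$ be a left ideal of $W$. If
$RJ=RQ$, every $S\in J$ satisfies $\partial^tS=UQ$ for some $t\ge0$
and $U\in W$. Then \eqref{Qbij} and Lemma \ref{div} give
$U\in\partial^tW$, so $S\in WQ$, which is impossible. Hence $RJ=R$,
and $J$ contains a power of $\partial$. If $J\ne W$, then $Q$ kills a
nonzero polynomial, contrary to \eqref{Qbij}. So $WQ$ is maximal.
Finally, $Q$ has positive rank because $\sigma(\bj)\bfm\ne0$, and
therefore $W(x)Q$ is maximal too.
\end{proof}

\begin{lem}\label{pos}
If $P$ is irreducible, has rank at least $2$ and has spectrum
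$(\bfm,\lambda)$, then $\sigma(\bj)\bfm\in L^+$ for every $\bj\in\cJ$.
\end{lem}

\begin{proof}
As before, assume that $\bj=\mathbf1$, that the spectrum is
normalized, and that $P=\Prim P$. We must show that $m_i+d\ge0$ for
all $i$. Since $P$ has no right factor of rank one, $Pu\ne0$ whenever
$u'/u\in K(x)$. In particular $P1$ is a nonzero polynomial, of degree
at most $m_0+d$ by Lemma \ref{prim}. This settles $i=0$.

For $i\ge1$ take $u=(x-a_i)^{-\lambda_{011}}$. The nonzero rational
function $g=Pu/u$ has no finite pole except at $a_i$, and
$\ord_{a_i}g\ge-m_i$. At $\infty$, $u$ differs from a linear
combination of formal solutions by an element of
$z^{\lambda_{011}+m_0}K[[z]]$. So
$\ord_\infty g\ge m_0+v_\infty(P)=-d$. Since
$\ord_{a_i}g+\ord_\infty g\le0$, we get $m_i+d\ge0$.
\end{proof}

Call $\ba\in L^+\setminus\{0\}$ \emph{ordered} if
$a_{ij1}\ge a_{ij2}\ge\cdots$ for all $i,j$. Call it \emph{minimal}
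if, for each $\bj$, either $d(\ba;\bj)\ge0$ or
$\sigma(\bj)\ba\notin L^+$. Let $F^\Phi$ be the set of ordered $\ba$
with $d(\ba;\bj)\ge0$ for all $\bj$. As in \cite{H1}, the \emph{real
$\Phi$-roots} are the elements of the orbits $\tilde W\epsilon_\bj$,
and the \emph{imaginary $\Phi$-roots} are the elements of
$\pm\tilde WF^\Phi$.

A spectrum is \emph{generic} if its spectral type can be made ordered
and minimal by a sequence of renumberings $\sigma(i,j,k)$ and of
changes \eqref{change}, each change being applied where \eqref{G}
holds. This is our reading of \cite[Definition 3.10]{H1}. That
definition does not ask for the last type to be ordered, but the proof
in \cite{H1} uses a type that is both ordered and minimal.

\begin{thm}[{cf.\ \cite[Theorem 3.12, Corollary 3.13]{H1}}]
Let $P$ be irreducible with generic spectrum $(\bfm,\lambda)$. Then
one of the following holds.
\begin{enumerate}
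\item $\bfm$ is a real $\Phi$-root, $\idx\bfm=2$, and twisted Euler
transforms reduce $P$ to an operator of rank one.
\item $\bfm$ is an imaginary $\Phi$-root and $\idx\bfm\le0$.
\end{enumerate}
In the second case no sequence of renumberings and twisted Euler
transforms satisfying \eqref{G} reduces $P$ to rank one.
\end{thm}

\begin{proof}
By Theorem \ref{euler} and Proposition \ref{irr}, the ordered minimal
element $\ba\in\tilde W\bfm$ at the end of the sequence is the
spectral type of an irreducible operator. Also $\idx\ba=\idx\bfm$. If
$\rank\ba=1$, then $\ba=\epsilon_\bj$ for some $\bj$, and we are in
the first case. Otherwise Lemma \ref{pos} and minimality give
$\ba\in F^\Phi$.

Every element of $L^+$ is a sum of elements of rank one,
\[
 \sum_ie_{ij_ik_i}=\epsilon_\bj+\sum_i\sum_{k<k_i}\epsilon_{ij_ik}.
\]
By \eqref{pair}, an element $\ba\in F^\Phi$ pairs non-positively with
every term on the right. Hence $\idx\ba\le0$. The last assertion holds
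because the elements of $L^+$ of rank one have index $2$.
\end{proof}

\end{document}
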